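# A short proof of uniqueness for the fast-reaction Keller–Rubinow model, without transversality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darbenas, van der Hout and Oliver proved that weak solutions of the Keller–Rubinow model for Liesegang rings in the fast reaction limit are unique for a short time, and remain unique on their ring domain if a transversality condition holds. We give a short proof of both results, and show that the transversality condition can be dropped. The proof uses only Duhamel's formula and the weak maximum principle. It needs no regularity of the precipitation front and no time derivative of the solution.

## 1. The problem and the result

Fix $\alpha,\beta,u^*>0$ and write $L=\partial_t-\partial_x^2$. After even reflection in $x$, the fast reaction limit [5] of the Keller–Rubinow model [6] reads

$$
Lu+pu=\sigma,\qquad u(\cdot,0)=0,\qquad 
\sigma=\frac{\alpha\beta}{2\sqrt t}\Bigl(\delta(x-\alpha\sqrt t)+\delta(x+\alpha\sqrt t)\Bigr).
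\tag{1}
$$

The precipitation function $p$ is tied to the running maximum

$$
M(x,t)=\sup_{0\le s\le t}u(x,s)
$$

by the rule

$$
0\le p\le 1,\qquad p=0\ \text{ where } M<u^*,\qquad p=1\ \text{ where } M>u^*.
\tag{2}
$$

We call $W=\{(x,t):|x|<\alpha\sqrt t\}$ the *wake* of the source. With $p=0$, the solution of (1) is

$$
\psi(x,t)=\frac{\alpha\beta\sqrt\pi}{2}\,e^{\alpha^2/4}\operatorname{erfc}\Bigl(\frac12\max\Bigl\{\alpha,\frac{|x|}{\sqrt t}\Bigr\}\Bigr),\qquad \psi(\cdot,0)=0.
$$

Let $A$ be the maximum of $\psi$, so that $\psi=A$ on $W$. The threshold is called *supercritical* if $u^*<A$.

**Weak solutions** [1, Definition 1]. A weak solution is a pair $(u,p)$ of functions on $\mathbb R\times[0,\infty)$, even in $x$, such that $p$ is measurable, (2) holds, and for every $T>0$:

* $u-\psi$ is bounded and continuous on $\mathbb R\times[0,T]$, with a continuous $x$-derivative;
* for every $\varphi\in C^1(\mathbb R\times[0,T])$ that vanishes for large $|x|$ and at $t=T$,

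$$
\int_0^T\!\!\int_{\mathbb R}\varphi_t\,(u-\psi)\,dx\,dt=\int_0^T\!\!\int_{\mathbb R}\bigl(\varphi_x\,(u-\psi)_x+pu\varphi\bigr)\,dx\,dt .
\tag{3}
$$

In [1], $p$ is also required to be nondecreasing in $t$, and a further selection criterion (P) is imposed. We need neither.

**Rings.** For a given weak solution, call an open interval $J\subset(0,\infty)$

* *full* if $p=1$ a.e. on $\{(x,t)\in W:x\in J\}$;
* *empty* if $p=0$ a.e. on $J\times(0,\infty)$.

The *rings* and *interrings* of [1, Definitions 2 and 3] are the closures of the maximal full and the maximal empty intervals. If the solution has a *ring domain* $\mathbb R\times(0,(X^*/\alpha)^2)$ in the sense of [1, Definition 12], then there is a sequence $0=X_0<X_1<\cdots$, ending at or tending to $X^*\le\infty$, such that the intervals $(X_j,X_{j+1})$ are alternately full and empty. For every $X\le X^*$, such a solution has the following property, which is all we shall use:

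$$
\text{every } a\in[0,X) \text{ is the left endpoint of a full or an empty interval.}
\tag{R}
$$

### Previous results

Hilhorst, van der Hout, Mimura and Ohnishi [5] proved that weak solutions exist and left uniqueness open. To our knowledge, the best uniqueness results, and the only proofs, are those of Darbenas, van der Hout and Oliver [1]. They concern supercritical thresholds.

* **Short-time uniqueness** [1, Theorem 18]. There is a positive time up to which all weak solutions coincide.
* **Conditional uniqueness** [1, Theorem 20]. Let two weak solutions have ring domains of extents $X_1^*,X_2^*\ge X$. Suppose that one of them satisfies
$$
\limsup_{k\searrow0}\frac{u(x,\ell(x))-u(x,\ell(x)-k)}{k}>0
\tag{T}
$$
at every $x\in(0,X)$ that lies in a ring, where $\ell(x)$ is the time at which precipitation starts at $x$. Then the solutions coincide for $t<(X/\alpha)^2$.

### The result

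We say that two weak solutions *agree* on a time interval $I$ if $u_1=u_2$ everywhere and $p_1=p_2$ almost everywhere on $\mathbb R\times I$.

**Theorem.** *Let $(u_1,p_1)$ and $(u_2,p_2)$ be weak solutions.*

*(a) If $u^*<A$, they agree on $[0,\log(A/u^*)]$.*

*(b) If both satisfy* (R) *for some $X\in(0,\infty]$, they agree on $[0,(X/\alpha)^2)$. In particular, this holds if they have ring domains and $X\le\min\{X_1^*,X_2^*\}$.*

Part (a) is [1, Theorem 18] with an explicit time. Part (b) contains [1, Theorem 20] and removes the hypothesis (T).

### What is new in the proof

The proofs in [1] show that $u$ increases in time near the precipitation front and then apply an energy estimate. This requires a structure theory for the front (Section 3 there), a differentiability theory for $u$ in time (Section 4), and a continuation argument relating temporal and spatial transversality (Lemma 19).

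We replace all of this by one comparison with an error function. It shows that, ahead of the source, $M$ decreases *in space* at a definite rate, for every weak solution (Lemma 2). It follows that a solution is determined by the values of $p$ in the wake (Lemma 3). It then remains only to rule out that one solution continues with a ring where the other continues with an interring.

Three ideas come from earlier work. Lemma 2 is a quantitative form of [1, Lemma 6]. The contraction estimate in Lemma 3 follows Gurevich and Tikhomirov [4], who treat equations with hysteresis under an *assumed* spatial transversality condition. The use of the comparison principle to exclude ordered precipitation functions appears in the proof of [1, Theorem 20]. No result from these papers is used below.

## 2. Linear preliminaries

Extend all functions by zero to $t<0$. Let $\Phi(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}$ be the heat kernel, and let $*$ denote convolution in space and time. Equations and inequalities involving $L$ are meant in the sense of distributions. We use two standard facts, for finite $T$.

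**Duhamel's formula.** Let $z$ be a bounded measurable function and $\mu$ a signed Radon measure on $\mathbb R\times(-\infty,T)$, both vanishing for $t<0$. If $Lz=\mu$ and $\Phi*|\mu|$ is bounded, then $z=\Phi*\mu$ a.e.

**Weak maximum principle.** Let $z$ be bounded and continuous on $[x_0,\infty)\times[0,T]$, with $Lz\le0$ in the interior. If $z\le0$ for $x=x_0$ and for $t=0$, then $z\le0$ throughout.

Both reduce to the classical statements in [3, §2.3]. In the first, $z-\Phi*\mu$ is a bounded solution of the heat equation that vanishes for $t<0$, so it is zero. In the second, subtract $\varepsilon(x^2+2t)$ to reduce to a bounded rectangle, and mollify.

**Lemma 1.** *Let $z$ be bounded and measurable on $\mathbb R\times(-\infty,T)$ and vanish for $t<0$. Suppose that $Lz+cz=\mu$, where $c$ is measurable, $0\le c\le1$, and $\mu$ is a nonnegative measure with $\Phi*\mu$ bounded. Then $z\ge e^{-t}\,\Phi*\mu$ a.e.*

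*Proof.* The function $Z=e^tz$ satisfies $LZ=e^t\mu+(1-c)Z$. By Duhamel's formula, $Z=F+KZ$, where $F=\Phi*(e^t\mu)$ and $KZ=\Phi*((1-c)Z)$. The operator $K$ preserves nonnegativity, and $\|K^n\|\le T^n/n!$ on $L^\infty(\mathbb R\times(0,T))$. Hence $Z=\sum_{n\ge0}K^nF\ge F\ge\Phi*\mu$. ∎

We have $L\psi=\sigma$. Indeed, $\psi$ solves the heat equation off the curves $x=\pm\alpha\sqrt t$ and is continuous across them, $\psi_x$ jumps there by $-\alpha\beta/(2\sqrt t)$, and $\psi(\cdot,t)\to0$ in $L^1$ as $t\to0$. Also,

$$
\Phi*\sigma\le\int_0^t\frac{\alpha\beta\,ds}{\sqrt{4\pi s(t-s)}}=\frac{\alpha\beta\sqrt\pi}{2},
$$

so $\psi=\Phi*\sigma$ by Duhamel's formula.

For a weak solution, (3) gives $L(u-\psi)=-pu$. Thus $Lu+pu=\sigma$, and

$$
u=\psi-\Phi*(pu).
\tag{4}
$$

This holds everywhere, since $u-\psi$ is continuous and so is $\Phi*f$ for any bounded $f$. In particular $u(\cdot,0)=0$, and $u$ is continuous except at the origin. Lemma 1 gives $u\ge e^{-t}\psi$, and then (4) gives $u\le\psi$. So

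$$
0<e^{-t}\psi\le u\le\psi\le A\qquad\text{for } t>0.
\tag{5}
$$

(The bounds $0<u\le\psi$ are known; see [2].)

## 3. Precipitation in the wake determines the solution

**Lemma 2.** *Every weak solution satisfies*

$$
M(y,t)\le M(x,t)\,\operatorname{erfc}\Bigl(\frac{y-x}{2\sqrt t}\Bigr)\qquad\text{for } 0<\alpha\sqrt t\le x<y .
$$

*Proof.* Fix $x$ and $t$. The half-strip $(x,\infty)\times(0,t)$ does not meet the source, so $Lu=-pu\le0$ there. For $\varepsilon>0$, the function

$$
B(y,s)=M(x,t)\,\operatorname{erfc}\Bigl(\frac{y-x}{2\sqrt{s+\varepsilon}}\Bigr)
$$

solves the heat equation. On the side $y=x$ we have $u\le M(x,t)=B$, and on the base $s=0$ we have $u=0\le B$. By the maximum principle, $u(y,s)\le B(y,s)\le B(y,t)$ for $y\geq x$ and $0\le s\le t$. Take the supremum over $s$ and let $\varepsilon\to0$. ∎

**Lemma 3.** *Let $0\le T<\infty$. If two weak solutions satisfy $p_1=p_2$ a.e. on $W\cap\{t<T\}$, then they agree on $[0,T]$.*

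*Proof.* Put

$$
d(t)=\sup_{\mathbb R\times[0,t]}|u_1-u_2|,\qquad E_t=\{x>\alpha\sqrt t:\ p_1(x,t)\ne p_2(x,t)\}.
$$

We first bound the diameter of $E_t$ for $t>0$. If $x\in E_t$, then by (2) the number $u^*$ lies in the closed interval between $M_1(x,t)$ and $M_2(x,t)$. This interval has length at most $d(t)$, so

$$
u^*\le\max_{i=1,2}M_i(x,t)\le u^*+d(t)\qquad\text{for } x\in E_t .
$$

Let $x<y$ be points of $E_t$, and set $z=(y-x)/(2\sqrt t)$. Lemma 2, applied to both solutions, and (5) give

$$
u^*\le\max_i M_i(y,t)\le\max_i M_i(x,t)\,\operatorname{erfc}z\le\min\{A,\ u^*+d(t)\}\,\operatorname{erfc}z .
$$

Fix $R>0$ with $A\operatorname{erfc}R<u^*$. The first entry of the minimum gives $z<R$. Since $\operatorname{erfc}=1-\operatorname{erf}$, the second gives $\operatorname{erf}z\le d(t)/u^*$. By concavity, $\operatorname{erf}z\ge(z/R)\operatorname{erf}R$. Hence

$$
y-x\le\frac{2R}{u^*\operatorname{erf}R}\,\sqrt t\;d(t).
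$$

By evenness and the hypothesis on the wake, it follows that

$$
\int_{\mathbb R}|p_1-p_2|(x,t)\,dx\le C\,d(t)\quad\text{for a.e. } t\in(0,T),\qquad C=\frac{4R\sqrt T}{u^*\operatorname{erf}R}.
\tag{6}
$$

Let $\tau$ be the largest time in $[0,T]$ with $d(\tau)=0$. It exists because $u_1-u_2$ is continuous and vanishes initially. Suppose that $\tau<T$. By (4),

$$
u_2-u_1=\Phi*\bigl(p_1(u_1-u_2)\bigr)+\Phi*\bigl((p_1-p_2)u_2\bigr).
$$

By the choice of $\tau$ and (6), both source terms vanish a.e. before time $\tau$. In the first term use $\int\Phi(x,r)\,dx=1$. In the second use $\Phi(x,r)\le(4\pi r)^{-1/2}$, (5) and (6). For $0<h\le T-\tau$ we obtain

$$
d(\tau+h)\le d(\tau+h)\int_0^h\Bigl(1+\frac{AC}{\sqrt{4\pi r}}\Bigr)dr .
$$

For small $h$ the integral is less than $1$, so $d(\tau+h)=0$, a contradiction. Thus $d(T)=0$, and (6) gives $p_1=p_2$ a.e. for $t<T$. ∎

## 4. Proof of the theorem

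**Part (a).** For $t<\log(A/u^*)$, (5) gives $u_i\ge e^{-t}A>u^*$ in the wake. Hence $p_1=p_2=1$ there, and Lemma 3 applies.

**Part (b).** It suffices to treat finite $X$. Let $a$ be the largest number in $[0,X]$ such that

$$
p_1=p_2\quad\text{a.e. on } W\cap\{|x|<a\},
\tag{7}
$$

and put $\tau=(a/\alpha)^2$. The set in (7) contains $W\cap\{t<\tau\}$, so the solutions agree on $[0,\tau]$ by Lemma 3. We must show that $a=X$.

Suppose that $a<X$. By (R), there is $b\in(a,X)$ such that $J=(a,b)$ is full or empty for each of the two solutions. It cannot be of the same type for both, since (7) would then hold with $b$ in place of $a$. By symmetry, we may assume that $J$ is full for $(u_1,p_1)$ and empty for $(u_2,p_2)$. Put

$$
T=(b/\alpha)^2,\qquad \Delta=\{(x,t):\ a<x<\alpha\sqrt t,\ \ \tau<t<T\}.
$$

Then $p_1=1$ and $p_2=0$ a.e. on the nonempty open set $\Delta$.

*Step 1: the second solution does not precipitate beyond $a$ before time $T$.* We have

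$$
u_2\le u^*\quad\text{on } J\times[0,\infty).
\tag{8}
$$

Otherwise, by continuity and (2), $p_2$ would equal $1$ on a nonempty open subset of $J\times(0,\infty)$. Next,

$$
M_2(y,t)<u^*\qquad\text{if } 0\le t<T \text{ and } y>\max\{a,\alpha\sqrt t\}.
\tag{9}
$$

This is clear for $t=0$. For $t>0$, choose $x\in J$ with $\alpha\sqrt t<x<y$. Then $M_2(x,t)\le u^*$ by (8), and Lemma 2 gives (9).

By (9) and (2), $p_2=0$ for $x\ge b$, $t<T$. Since $J$ is empty and $p_2$ is even, $p_2=0$ a.e. on $\{|x|>a,\ t<T\}$.

*Step 2: the first solution lies strictly below the second.* On $\{|x|<a\}$ we have $p_1=p_2$ a.e. For $t\le\tau$ this holds because the solutions agree, and for $t>\tau$ it is (7). Together with Step 1, this gives $p_1\ge p_2$ a.e. for $t<T$. Therefore

$$
L(u_2-u_1)+p_2\,(u_2-u_1)=f,\qquad f=(p_1-p_2)\,u_1\ge0\quad\text{for } t<T.
$$

By (5), $f>0$ a.e. on $\Delta$, and $\Delta$ has positive measure below every time level $t>\tau$. Lemma 1 and the continuity of both sides give

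$$
u_2-u_1\ge e^{-t}\,\Phi*f>0\qquad\text{on } \mathbb R\times(\tau,T).
\tag{10}
$$

*Step 3: the first solution cannot precipitate in $\Delta$.* Let $(x,t)\in\Delta$. Then

$$
\begin{aligned}
u_1(x,s)&=u_2(x,s)<u^* &&\text{for } 0\le s\le\tau, &&\text{by (9)},\\
u_1(x,s)&<u_2(x,s)\le u^* &&\text{for } \tau<s\le t, &&\text{by (10) and (8)}.
\end{aligned}
$$

The continuous function $u_1(x,\cdot)$ attains its maximum on $[0,t]$, so $M_1(x,t)<u^*$. By (2), $p_1=0$ throughout $\Delta$. This contradicts $p_1=1$ a.e. on $\Delta$. Hence $a=X$. ∎

## 5. Remarks

**Spatial transversality is automatic.** Suppose that $u(x,t)=M(x,t)=u^*$ and $x\ge\alpha\sqrt t>0$, as at the points $(x,\ell(x))$, $x>0$, of the precipitation front. Lemma 2 gives $u(y,t)\le u^*\operatorname{erfc}\bigl((y-x)/(2\sqrt t)\bigr)$ for $y>x$, and the two sides are equal at $y=x$. So the right derivative satisfies

$$
u_{x+}(x,t)\le-\frac{u^*}{\sqrt{\pi t}} .
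$$

The inequality $u_{x+}<0$ is a hypothesis of [1, Lemma 17] and is deduced from (T) in [1, Lemma 19]. It holds for every weak solution.

**Scope.** Like [1], we do not settle uniqueness after the ring structure has broken down. Lemma 3, however, makes no assumption about rings. It shows that two weak solutions can differ before a given time only if their precipitation functions differ on a set of positive measure in the wake before that time.
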